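# The Approximation Ratios of the Esau–Williams and Clarke–Wright Savings Heuristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Esau–Williams heuristic for the Capacitated Minimum Spanning Tree Problem and the Clarke–Wright heuristic for the Capacitated Vehicle Routing Problem date from the 1960s. Both serve every terminal directly from the depot and then repeatedly perform the feasible merge that saves the most. We determine both approximation ratios up to constant factors. For metric instances with $n$ terminals and capacity $Q$, let $m=\min\{n,Q\}$. The ratio is $\Theta(\log m/\log\log m)$ for Esau–Williams and $\Theta(\log m)$ for Clarke–Wright. Both lower bounds hold in the Euclidean plane. Tight bounds were previously known for Clarke–Wright in general metrics without a capacity constraint.

## 1 Introduction

In capacitated network design, $n$ terminals with integer demands have to be connected to a depot. The *Capacitated Minimum Spanning Tree Problem* (CMST) asks for a shortest spanning tree in which each subtree attached to the depot has demand at most $Q$. The *Capacitated Vehicle Routing Problem* (CVRP) asks for cycles through the depot, each of demand at most $Q$, that serve all terminals and have minimum total length. Both problems are NP-hard.

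The classical heuristics for these problems are the *savings heuristics* of Esau and Williams [9] for the CMST and of Clarke and Wright [7] for the CVRP. They start from a star at the depot and greedily merge parts of the solution as long as the capacity allows.

Despite their age and wide use, we know of no result that determines the approximation ratio of either heuristic under a capacity constraint. Without capacities, the Esau–Williams heuristic finds a minimum spanning tree, and the Clarke–Wright heuristic becomes a heuristic for the Traveling Salesman Problem (TSP). For the metric TSP, Ong and Moore [14] proved that its ratio is $O(\log n)$, and Brecklinghaus and Hougardy [5] gave a matching lower bound. Their instances are not Euclidean.

Put $m=\min\{n,Q\}$. Our main results are the following. All upper and lower bounds hold for every way of breaking ties.

**Theorem 1.** *The approximation ratio of the Esau–Williams heuristic for the metric CMST is $\Theta(\log m/\log\log m)$. The lower bound is attained with unit demands in $\mathbb R^3$, and with general demands in the Euclidean plane.*

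**Theorem 2.** *The approximation ratio of the Clarke–Wright heuristic for the metric CVRP is at most $3+3\ln(2m)$. It is $\Omega(\log m)$ even with unit demands in the Euclidean plane.*

For the Esau–Williams heuristic with unit demands in the plane we also prove a lower bound of $\Omega(\sqrt{\log m/\log\log m})$. So the ratio is unbounded in that special case too, but we do not determine its order there.

**Related Results.** Partitioning a tour gives constant-factor approximations for the CVRP [11] and the CMST [2]; see [3, 12] for later improvements. A polynomial time approximation scheme for the planar Euclidean CVRP with unit demands was found recently [10]. Our theorems show that the savings heuristics have no such guarantees.

Our proofs are self-contained but use several known ideas. Brodowsky and Hougardy [6] analyze 2-Opt through an arborescence with two weight functions. They group edges into length classes of ratio about $k$, pay $O(\mathrm{OPT})$ per class, and bound the remaining edges by a telescoping sum. We use this scheme for the upper bound in Theorem 1. That a set of finite length is nearly straight at most places and scales goes back to Jones [13]; see [8] for metric spaces. We prove a version with polynomial dependence on the parameters, by a potential argument similar to those used for light spanners [4]. The lower bound in Theorem 1 stacks ever sparser rows of points, as Alon and Azar [1] did for online Steiner trees. The lower bound in Theorem 2 uses the idea from [5] of leaving single cities behind that later extend long paths.

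The capacity plays no role in the instances for Theorem 2. Hence the result of [5] extends to the plane:

**Corollary 3.** *For the Euclidean TSP with $n$ cities and a prescribed hub, the Clarke–Wright heuristic has approximation ratio $\Theta(\log n)$.*

**Organization of the paper.** Section 2 defines the heuristics. In Section 3 we turn a run of the Esau–Williams heuristic into an arborescence with two weight functions. Section 4 contains the main work, which is to bound the length of such an arborescence. We complete the proof of Theorem 1 in Section 5 and prove Theorem 2 in Section 6.

## 2 Capacitated Problems and Savings Heuristics

An instance consists of a metric space $(V\cup\{o\},d)$ with *depot* $o$ and $n$ *terminals* $V$, an integer $Q$, and demands $q:V\to\{1,\dots,Q\}$. We write $\rho(v)=d(o,v)$. A set $C\subseteq V$ is *light* if $q(C)\le Q/2$ and *heavy* otherwise. The *branches* of a spanning tree are the components that remain after deleting $o$.

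In the Esau–Williams heuristic the terminals are partitioned into *components*. Each component $C$ is joined to $o$ at one vertex, its *gate*. Let $\rho(C)$ be the distance of the gate from $o$. An ordered pair $(u,v)$ with $u\in C$ and $v\in C'\ne C$ is *feasible* if $q(C)+q(C')\le Q$. Its *saving* is $\rho(C)-d(u,v)$.

> **Esau–Williams Heuristic**
> 1. join every terminal to $o$
> 2. **while** some feasible pair has positive saving
> 3. &emsp; take a feasible pair $(u,v)$ of maximum saving
> 4. &emsp; add the edge $uv$ and delete the edge from $o$ to the gate of the component of $u$

We consider the standard parallel version of the Clarke–Wright heuristic. Here a pair $\{u,v\}$ is *feasible* if $u$ and $v$ are adjacent to $o$ on two different routes of total demand at most $Q$. Its *saving* is $\rho(u)+\rho(v)-d(u,v)$.

> **Clarke–Wright Heuristic**
> 1. create the route $o,v,o$ for every terminal $v$
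> 2. **while** some pair is feasible
> 3. &emsp; take a feasible pair $\{u,v\}$ of maximum saving
> 4. &emsp; replace the edges $ou$ and $ov$ by the edge $uv$

We need the radial bound [11]. Let $\mathrm{rad}=\frac1Q\sum_{v}q(v)\rho(v)$.

**Proposition 4.** *Both $\mathrm{rad}$ and $\frac1m\sum_v\rho(v)$ are at most $\mathrm{OPT}$ for the CMST and at most $\mathrm{OPT}/2$ for the CVRP.*

*Proof.* A branch with terminal set $H$, together with its edge to $o$, has length at least $\max_{H}\rho\ge\frac1Q\sum_{H}q(v)\rho(v)$. A route has at least twice this length. Finally, $\frac1m\sum_v\rho(v)$ is at most $\mathrm{rad}$ if $m=Q$, and at most $\max_V\rho$ if $m=n$. ∎

Embed the metric isometrically in $(\mathbb R^{n+1},\|\cdot\|_\infty)$, and extend $d$ and $\rho$ to this space. Let $\Gamma$ be an optimal solution drawn with straight segments. The length of $\Gamma$ in a region is summed over its edges. We write $B(z,\lambda)$ for the closed ball. A set is *$\lambda$-separated* if its points have pairwise distance at least $\lambda$.

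## 3 Arborescences and Runs of the Esau–Williams Heuristic

Informally, a light component that needs a long edge must be far from all other light components, since any two of them could be merged. We record this isolation as a second weight on the output tree. It turns out to account for all but $O(\mathrm{OPT})$ of the length of the tree.

Formally, let $T$ be the output, viewed as an arborescence rooted at $o$. Let $p(v)$ be the parent of $v$, and put $\ell(v)=d(v,p(v))$ and $\ell(T)=\sum_v\ell(v)$.

If $(u,v)$ is feasible then so is $(v,u)$. Hence each step deletes the longer of the two gate edges, and a gate always minimizes $\rho$ in its component. It follows that the savings of successive steps do not increase. For $t\ge0$ let $\mathcal C_t$ be the partition into components after all steps of saving greater than $t$. Then

$$d(C,C')\ge\rho(C)-t\qquad\text{for distinct }C,C'\in\mathcal C_t\text{ with }q(C)+q(C')\le Q.\tag{1}$$

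Let $\sigma(v)$ be the supremum of $0$ and all values $\rho(C)-t$, where $t\ge 0$ and $C\in\mathcal C_t$ is a light component containing $v$. Put $\sigma(o)=0$. Note that $\sigma(v)\le\rho(v)$.

For $\theta>0$, the *$\theta$-clusters* are the components of $T$ after deleting all edges of length at least $\theta$. The *top* of a cluster is its vertex nearest to the root in $T$.

**Lemma 5.** *The functions $\ell$ and $\sigma$ have the following properties.*

- **(a)** *If $v,w$ lie in different branches, then $d(v,w)\ge\min\{\sigma(v),\sigma(w)\}$.*
- **(b)** *If $v,w$ lie in the same branch, then every edge on the $v$-$w$-path in $T$ has length at most $d(v,w)$.*
- **(c)** *If one vertex of a $\theta$-cluster has $\sigma>\theta$, then all its vertices do.*
- **(d)** *$\Delta:=\sum_v\max\{0,\ell(v)-\sigma(v)\}\le2\,\mathrm{OPT}$.*

*Proof.* (a) Let $0\le\theta<\min\{\sigma(v),\sigma(w)\}$, witnessed by $(C,t)$ for $v$ and $(C',t')$ for $w$. Assume $t\ge t'$. The component of $w$ in $\mathcal C_t$ is a subset of $C'$ and hence light. So (1) gives $d(v,w)>\theta$.

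(b) Let $H$ be the vertex set of a branch. Any two components inside $H$ can feasibly be merged. So each edge added inside $H$ is a shortest edge between some current component $C$ and $H\setminus C$. Thus the branch is a minimum spanning tree of $H$, which implies (b).

(c) Let $C\in\mathcal C_t$ be light with $\rho(C)-t>\theta$. An edge of $T$ leaving $C$ leads to $o$ or to another component of the same branch. In both cases it is longer than $\theta$, in the second case by (1). So $C$ contains the $\theta$-cluster of each of its vertices.

(d) Let $s(v)$ be the saving of the step that deletes the edge $ov$, or $0$ if there is no such step. Then $\ell(T)=\sum_v(\rho(v)-s(v))$, and $v$ is a gate in $\mathcal C_t$ exactly if $t\ge s(v)$. Let $a(v)$ be the measure of the set of $t\in[s(v),\rho(v))$ for which the component of $v$ is light.

A component whose gate has $\rho>t$ lies in $\{\rho>t\}$. So at most $\frac2Q\,q(\{\rho>t\})$ such components are heavy. Integration over $t$ gives

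$$\ell(T)\le\sum_va(v)+2\,\mathrm{rad}.$$

If $a(v)>\theta$, then $v$ is the gate of a light component of some $\mathcal C_{t_v}$ with $\rho(v)-t_v>\theta$. So $\sigma(v)>\theta$, and this component contains the $\theta$-cluster of $v$. Suppose that also $a(w)>\theta$, with $w\neq v$ and $t_w\le t_v$. Then $w$ is a gate in $\mathcal C_{t_v}$ and therefore lies in a different cluster. Passing to the tops of the clusters, we obtain

$$|\{v:a(v)>\theta\}|\le|\{v:\ell(v)\ge\theta,\ \sigma(v)>\theta\}|.$$

Integration over $\theta$ yields $\sum_va(v)\le\sum_v\min\{\ell(v),\sigma(v)\}$. Hence $\Delta\le2\,\mathrm{rad}\le2\,\mathrm{OPT}$. ∎

The path between two terminals of one branch contains the parent edge of at least one of them. So (a) and (b) imply

$$d(v,w)\ge\min\{\ell(v),\sigma(v),\ell(w),\sigma(w)\}\qquad\text{for all terminals }v\ne w.\tag{2}$$

The upper bound in Theorem 1 will follow from the next statement, whose proof uses only Lemma 5, Proposition 4 and $\sigma\le\rho$.

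**Theorem 6.** *For every integer $k\ge200$ we have $\ell(T)=O(k^7+\log m/\log k)\cdot\mathrm{OPT}$, with an absolute implied constant.*

## 4 The Flatness Lemmas

We split the edges into classes whose lengths vary by a factor of $k$. Inequality (2) alone gives $O(\log k)\cdot \mathrm{OPT}$ per class. To remove the factor $\log k$, we show that at most places the instance looks like a line, and that there the edges of a class hardly overlap. Two telescoping sums pay for the exceptions.

### 4.1 Partitioning the Edge Set

Let $N(\theta)=|\{v\in V:\sigma(v)\le\theta\le\ell(v)\}|$. Since
$$\int_1^2\sum_{i\in\mathbb Z}k^iN(\xi k^i)\,d\xi\le\int_0^\infty N(\theta)\,d\theta=\Delta,$$
we can fix $\xi\in[1,2]$ such that the scales $x_i=\xi k^i$ satisfy $\sum_ix_iN(x_i)\le2\Delta$. Define

$$X_i=\{v\in V:\ \sigma(v)\le x_i\le\ell(v)\ \text{ or }\ \ell(v)-\sigma(v)\ge x_i/10\}.$$

Summing a geometric series for the second condition gives

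$$\sum_ix_i|X_i|\le2\Delta+11\Delta\le26\,\mathrm{OPT}.\tag{3}$$

Let $E_i=\{v\in V\setminus X_i: x_i\le\ell(v)<kx_i\}$. When $i$ is fixed we abbreviate

$$x=x_i,\qquad\varepsilon=x/10,\qquad y=y_i=k^4x,\qquad r=k^5x,\qquad R=k^6x.$$

*Cluster* then means $x$-cluster. A vertex is *strong* if $\sigma>x$ and *weak* otherwise. By (c), each cluster is entirely strong or entirely weak. Every $v\in E_i$ is strong and satisfies $\sigma(v)>\ell(v)-\varepsilon$. By (2), the set $E_i$ is $x$-separated.

Let $M_i=\{v\in E_i:3R\le\rho(v)<mkx\}$, and let $L_i$ be the length of $\Gamma$ in $\{x\le\rho\le2mkx\}$. Each point lies in at most $\log_km+3$ of these regions, so

$$\sum_iL_i\le(\log_km+3)\,\mathrm{OPT}.\tag{4}$$

An open ball of radius $\lambda/2\le R/2$ around a point of $M_i$ lies in this region and contains length at least $\lambda/2$ of $\Gamma$. Hence

$$\text{for }\lambda\le R,\text{ a $\lambda$-separated subset of $M_i$ has at most }2L_i/\lambda\text{ points.}\tag{5}$$

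**Lemma 7.** *The terminals outside $\bigcup_iM_i$ contribute $O(k)\cdot\mathrm{OPT}$ to $\ell(T)$.*

*Proof.* Consider $v$ with $x_i\le\ell(v)<kx_i$. By (3), the terminals $v\in X_i$ contribute at most $26k\,\mathrm{OPT}$ over all $i$. Those with $\rho(v)\ge mkx_i$ contribute at most $\frac1m\sum_v\rho(v)\le\mathrm{OPT}$.

The remaining ones lie in $E_i$ and satisfy $x<\rho(v)<3R$. The open balls of radius $x/2$ around them are disjoint. So their number is at most $2/x$ times the length of $\Gamma$ in $\{x/2\le\rho\le4R\}$. Each point lies in at most seven such regions, so these terminals contribute at most $14k\,\mathrm{OPT}$. ∎

A *chart* on a set is a real function $f$ on it with

$$|f(a)-f(b)|\le d(a,b)\le|f(a)-f(b)|+\varepsilon\qquad\text{for all }a,b.$$

We call $v\in M_i$ *flat* if there is a chart on $V\cap B(v,r)$.

An *obstruction* is a terminal that lies in $X_i$, or that lies in $E_i$ and has a weak parent. An obstruction *blocks* the flat vertices within distance $3k^2x$ of it. A flat vertex that is not blocked is *free*. We treat non-flat, free and blocked vertices in turn.

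### 4.2 Non-Flat Vertices

For a finite family $\mathcal A$ of sets, let $\mu(\mathcal A)$ be the sum of their diameters and $D(\mathcal A)$ the diameter of their union. If the intersection graph of $\mathcal A$ is connected, we call $\mathcal A$ *connected*, and then $D(\mathcal A)\le\mu(\mathcal A)$.

Let $\Phi(\delta)$ be the infimum of $\mu(\mathcal U)$ over all finite covers $\mathcal U$ of $\Gamma$ by nonempty closed subsets of diameter at most $\delta$. The function $\Phi$ is non-increasing, and $0\le\Phi\le\mathrm{OPT}$.

**Lemma 8.** *The set $S$ of non-flat vertices in $M_i$ satisfies*
$$kx\,|S|\le4800\,k^7\bigl(\Phi(x/100)-\Phi(15R)\bigr)+64L_i.$$

*Proof.* Put $\delta=x/100$ and let $\mathcal U$ be any cover admissible for $\Phi(\delta)$. Let $z\in\Gamma$ and $\lambda\le\rho(z)$. Follow $\Gamma$ from $z$ towards $o$ until distance $\lambda$ from $z$ is first reached, and take the sets that meet this path. This shows:

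$$\text{some connected family of sets meeting $B(z,\lambda)$ covers $z$ and has }\mu\ge D\ge\lambda.\tag{6}$$

Let $P$ be a maximal $R$-separated subset of $S$. For $c\in P$ let $\mathcal U_c$ consist of the sets meeting $B(c,2R)$. Call $c$ *wasteful* if some $\mathcal A\subseteq\mathcal U_c$ has $\mu(\mathcal A)>D(\mathcal A)+\delta$.

*Wasteful points.* Let $S'$ be the set of points of $S$ within distance $R$ of a wasteful point. Let $P'$ be a maximal $5R$-separated set of wasteful points. The families $\mathcal U_c$ with $c\in P'$ are disjoint. We enlarge them to disjoint families $\mathcal V_c$ of sets meeting $B(c,7R)$, which together include every set that meets a ball $B(s,x/3)$ with $s\in S'$. No set meets two of these balls, so (6) gives $\sum_c\mu(\mathcal V_c)\ge|S'|x/3$.

For each $c\in P'$, replace either $\mathcal V_c$ or the witness $\mathcal A$ by its union. The new set has diameter at most $15R$. The better of the two choices reduces $\mu$ by at least

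$$\max\{\delta,\ \mu(\mathcal V_c)-15R\}\ge\frac{\delta}{16R}\,\mu(\mathcal V_c).$$

Therefore $\Phi(15R)\le\mu(\mathcal U)-|S'|x^2/(4800R)$.

*The other points.* Let $c\in P$ not be wasteful. Then $\mu(\mathcal U_c)\le4R+3\delta$. By (6), each connected component of $\mathcal U_c$ that meets $B(c,3R/2)$ has $\mu\geq D\ge R/2$. So there are at most eight such components.

Let $\mathcal A$ be one of them and put $D=D(\mathcal A)$. Choose $z,z'\in\bigcup\mathcal A$ at distance $D$. We claim that $f=d(z,\cdot)$ is a chart on $\bigcup\mathcal A$.

Take a path $U_1,\dots,U_t$ in the intersection graph with $z\in U_1$ and $z'\in U_t$. Choose $z_j\in U_j\cap U_{j+1}$ for $0<j<t$, and put $z_0=z$ and $z_t=z'$. The sets on the path have total diameter at least $D$, so the other sets of $\mathcal A$ have total diameter at most $\delta$. Thus every point of $\bigcup\mathcal A$ is within $2\delta$ of some $z_j$. For $j<l$ we have

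$$d(z_j,z_l)\le D+\delta-d(z,z_j)-d(z_l,z')\le f(z_l)-f(z_j)+\delta.$$

Hence $d(a,b)\le|f(a)-f(b)|+9\delta$ on $\bigcup\mathcal A$, which proves the claim.

Now let $s\in S\cap B(c,R)$ lie in $\bigcup\mathcal A$. As $s$ is not flat, another of the eight components, say $\mathcal B$, comes within distance $r$ of $s$. Since $c$ is not wasteful,
$$D(\mathcal A\cup\mathcal B)\ge D+D(\mathcal B)-\delta>\max\{D,D(\mathcal B)\}.$$
So this diameter is attained by a point $a\in\bigcup\mathcal A$ and a point of $\bigcup\mathcal B$. It follows that $d(a,s)\ge D-r-\delta$, and so $|f(a)-f(s)|\ge D-r-\varepsilon$. Thus $f(s)$ is within $r+\varepsilon$ of an end of $[0,D]$.

The $f$-values of points of $S$ differ by at least $0.9x$. So $\mathcal A$ covers at most $4r/x$ such points $s$, and $|S\cap B(c,R)|\le32r/x$.

By (5) we have $|P|\le2L_i/R$. Altogether,

$$|S|\le\frac{4800R}{x^2}\bigl(\mu(\mathcal U)-\Phi(15R)\bigr)+\frac{64\,r}{xR}L_i.$$

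Taking the infimum over $\mathcal U$ proves the lemma. ∎

### 4.3 Free Vertices

**Lemma 9.** *The free vertices of $M_i$ contribute at most $32L_i$ to $\ell(T)$.*

*Proof.* By (5), a maximal $(r/2)$-separated set of free vertices has at most $4L_i/r$ points. Let $c$ be one of them, with chart $f$ on $V\cap B(c,r)$. It suffices to show that the free vertices in $B(c,r/2)$ contribute at most $8r$.

For such a vertex $v$, let $I(v)$ be the interval of length $\ell(v)/2$ that starts at $f(v)$ and points towards $f(p(v))$. We claim that no other $w\in E_i\cap B(c,r)$ has $f(w)\in I(v)$. It then follows that intervals pointing in the same direction have disjoint interiors. They all lie in an interval of length $2r$, which gives the bound $8r$.

Suppose that $f(w)\in I(v)$. Then $d(w,v)\le\ell(v)/2+\varepsilon<\ell(v)$. Since $|f(w)-f(v)|\ge x-\varepsilon$, we also have $d(w,p(v))\le\ell(v)-x+2\varepsilon<\ell(v)$. If $w$ were in the branch of $v$, its path to $v$ or its path to $p(v)$ would use the edge $vp(v)$, contradicting (b). So $w$ lies in a different branch.

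Let $J(u)$ be the closed interval with endpoints $f(u)$ and $f(p(u))$. Call $(u,w)$ a *conflict* if $u\in E_i$, the terminal $w$ is strong and lies in another branch, and $f(w)\in J(u)$. We have found a conflict $(v,w)$. We will show:

> Every conflict $(u,w)$ with $d(u,v)\le2k^2x$ yields a conflict $(u',w')$ with $d(u',u)\le kx$ and $\ell(u')\le\ell(u)-x/2$.

Starting from $(v,w)$, this can be applied $2k$ times. The result is an edge of negative length, which is absurd. All vertices considered below are within $4k^2x$ of $v$, so they lie in the domain of $f$.

As $v$ is free, $u$ is not an obstruction, so both $u$ and $p(u)$ are strong. Let $b$ be any strong vertex in the branch of $w$ with $f(b)\in J(u)$. By (a) we have $d(b,p(u))>x$, and hence

$$d(b,u)<\ell(u)-x+2\varepsilon<\sigma(u).$$

Applying (a) again gives $\sigma(b)\le d(b,u)$. Moreover $d(b,v)\le3k^2x$, so $b$ is not an obstruction. In particular $b\notin X_i$, and

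$$\ell(b)<\sigma(b)+\varepsilon<\ell(u)-x/2.$$

The parent of $b$ is again strong. If $\ell(b)<x$ this follows from (c). Otherwise $b\in E_i$, and it follows because $b$ is not an obstruction.

Now walk from $w$ towards the root, which is weak. We must reach a strong vertex $u'$ with a strong parent such that $f(u')\in J(u)$ and $f(p(u'))\notin J(u)$. Then some $w'\in\{u,p(u)\}$ has $f(w')\in J(u')$. By (a), $w'$ is at distance more than $x$ from both $u'$ and $p(u')$. So $\ell(u')\ge2(x-\varepsilon)\ge x$, and therefore $u'\in E_i$. The pair $(u',w')$ is the required conflict. ∎

### 4.4 Blocked Vertices

Let $O_i$ be the set of obstructions outside $X_i$ that block at least one vertex. We show that each of them marks a place where a weak cluster ends, so that a walk around $T$ has to turn back there.

**Lemma 10.** $\displaystyle\sum_iy_i|O_i|\le8\,\ell(T)+6\sum_iy_i|X_i|$.

*Proof.* Fix a depth-first walk $W$ around $T$ that starts and ends at $o$. Its length is $2\ell(T)$. An *arc* is an interval of positions of $W$. The distance between two positions is the distance between their vertices. An arc with ends $\alpha,\gamma$ is a *$y$-detour* if it contains a position $\beta$ with
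$$d(\alpha,\beta)+d(\beta,\gamma)-d(\alpha,\gamma)\ge y.$$
We first show that for each $i$ there are at least $|O_i|/2-3|X_i|$ pairwise disjoint $y_i$-detours.

For a cluster $Y$, a *$Y$-position* is a position whose vertex lies in $Y$. The vertices at consecutive $Y$-positions are equal or joined by an edge shorter than $x$. The first and last $Y$-positions belong to the top of $Y$, and the arc between them is the *block* of $Y$. If $Y$ is weak and its top is not $o$, then the top lies in $X_i$.

Let $u\in O_i$, and let $Y$ be the weak cluster of $p(u)$. There is a chart $f$ on $V\cap B(u,r/2)$, and $\rho(u)\ge2R$. Let $\beta$ be the position just before $W$ descends to $u$. Let $\alpha$ be the last $Y$-position before $\beta$ at distance at least $y$ from $p(u)$, or the first $Y$-position if there is none. Define $\gamma$ symmetrically after $\beta$, and let $A(u)$ be the arc from $\alpha$ to $\gamma$. All $Y$-positions in $A(u)$ are within distance $y+x$ of $p(u)$.

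Let $Z$ be the component of $p(u)$ in the subgraph of $T$ induced by $Y\cap B(p(u),4y)$. It avoids $o$ and so lies in one branch. Let $J$ be the smallest interval containing $f(Z)$. Every point of $J$ is within $x/2$ of $f(Z)$.

Consider any $u'\in O_i$ with $p(u')\in Z$. By (b), $u'$ is at distance at least $x$ from $Z$. So $f(u')$ lies outside $J$, at a distance between $x-\varepsilon$ and $\ell(u')$ from $J$. Two such vertices $u',u''$ on the same side of $J$ would satisfy
$$d(u',u'')\le\max\{\ell(u'),\ell(u'')\}-x+2\varepsilon.$$
This contradicts (b), because the path between them uses both parent edges. So there is at most one on each side.

If an arc $A(u')$ for the same cluster $Y$ meets $A(u)$, then the two arcs share a $Y$-position, and so $p(u')\in Z$. Hence $A(u)$ meets at most one other arc of $Y$. We can therefore keep at least $|O_i|/2$ arcs such that arcs of the same cluster are disjoint.

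Next, discard every arc that contains the first or last position of its cluster. The top of such a cluster is close to $p(u)$ and so is not $o$. Hence we discard at most $2|X_i|$ arcs.

Each remaining arc $A(u)$ is a $y$-detour. To see this, assume that $f(u)$ lies to the right of $J$. Then $J$ extends at most $kx$ to the right of $f(p(u))$. The $f$-values at $\alpha$ and $\gamma$ lie in $J$, and they differ from $f(p(u))$ by an amount in $[y-\varepsilon,y+x]$. So both lie to the left of $f(p(u))$. Therefore $d(\alpha,\gamma)\le x+2\varepsilon\le y$, while $d(\alpha,\beta)\ge y$ and $d(\beta,\gamma)\ge y$.

It remains to separate arcs of different clusters. The blocks of two clusters are either disjoint, or one lies between two consecutive positions of the other cluster. Thus, if arcs of two different clusters meet, one of them contains the block of the other cluster.

Discard each arc that contains the block of another weak cluster, and assign to it such a cluster with inclusion-maximal block. Suppose two arcs were assigned the same cluster. Then they meet, so one contains the block of the other's cluster, which contradicts maximality. Hence we discard at most $|X_i|$ further arcs, and the remaining arcs are disjoint.

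We now have $n_i\ge|O_i|/2-3|X_i|$ disjoint $y_i$-detours for each $i$, and only finitely many $n_i$ are nonzero. Mark the positions $\alpha,\beta,\gamma$ of each detour. Let $\Lambda_i$ be the length of the polygonal path through the marks of all scales $j\ge i$, in the order of $W$.

At most $3\sum_{j>i}n_j$ detours of scale $i$ contain a mark of a larger scale. In every other detour, omitting $\beta$ shortens the path by at least $y_i$. Therefore

$$\Lambda_i-\Lambda_{i+1}\ge y_i\Bigl(n_i-3\sum_{j>i}n_j\Bigr).$$

Summing over $i\in\mathbb Z$ gives $2\ell(T)\ge\bigl(1-\frac3{k-1}\bigr)\sum_iy_in_i$. So $\sum_iy_in_i\le4\ell(T)$, and the lemma follows. ∎

## 5 Proof of Theorem 1

### 5.1 The Upper Bound

*Proof of Theorem 6.* We have $x_i/100\ge x_{i-1}$ and $15k^6x_i\le x_{i+7}$. So the differences of $\Phi$ in Lemma 8 sum to at most $8\,\mathrm{OPT}$. By Lemmas 8 and 9, the non-flat and free vertices contribute at most $O(k^7)\cdot\mathrm{OPT}+96\sum_iL_i$.

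The vertices blocked by one obstruction lie in the chart of any one of them. Their values there are $0.9x$ apart and lie in an interval of length $6k^2x$. So there are at most $7k^2$ of them. By Lemma 10 and (3), the blocked vertices contribute at most

$$\sum_i7k^3x_i\bigl(|X_i|+|O_i|\bigr)\le\frac{56}{k}\,\ell(T)+O(k^3)\cdot\mathrm{OPT}.$$

Together with Lemma 7 and (4), this gives
$$\ell(T)\le\tfrac12\ell(T)+O(k^7+\log_km)\cdot\mathrm{OPT}.\qquad∎$$

Choosing $k=\max\{200,\lceil(\log m)^{1/8}\rceil\}$ proves the upper bound in Theorem 1.

### 5.2 The Lower Bound

Fix an integer $h\ge31$. For $j=1,\dots,h$ put
$$\varepsilon_j=h^{j-h-2},\qquad\delta_j=31\varepsilon_j/h,\qquad N_j=h/\varepsilon_j.$$
*Level $j$* consists of $N_j+1$ *sites* on a spiral around the origin. They have polar angle $\varphi\in\{0,\varepsilon_j,2\varepsilon_j,\dots,h\}$ and radius $10-\varphi/h-\delta_j$, and we order them by $\varphi$. All radii lie in $[8.9,10]$.

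Two sites whose parameters differ by $\psi\le\pi$ have distance at least $5.6\psi$. If $\psi>\pi$, their radii differ by at least $3/h>15\varepsilon_h$. This gives two facts.

- **(i)** Consecutive sites of level $j$ have distance between $5.6\varepsilon_j$ and $11\varepsilon_j$. Other pairs in level $j$ have distance more than $11\varepsilon_j$.
- **(ii)** Let $u$ lie in level $j$ and $v$ in level $l<j$. If $d(u,v)<3/h$, then
$$d(u,v)+\rho(v)-\rho(u)\ge5.6\psi+(\delta_j-\delta_l)-\psi/h\ge30\varepsilon_l.$$
Since $\rho(v)-\rho(u)\le d(u,v)$, we have $d(u,v)\ge15\varepsilon_l$ in every case.

In each instance below, the depot is the origin and **every level has total demand exactly $Q$**. We first bound the optimum.

The path through level 1 has length at most $11h$. Joining each site of level $j$ radially to level 1 costs at most $(N_j+1)\delta_j\le62$ per level. So the sites have a spanning tree of length $O(h)$. Turn it into a path by doubling and shortcutting, cut the path greedily into at most $2h$ pieces of demand at most $Q$, and join each piece to the depot. This shows $\mathrm{OPT}=O(h)$.

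If the heuristic never merges terminals of different levels, its tree has length at least $\sum_j5\varepsilon_jN_j=5h^2$. The ratio is then $\Omega(h)$.

So suppose there is a first step $(u,v)$ between different levels, with $u\in C$ in level $j$ and $v\in C'$ in level $l$. Up to this step, any two components of one level can feasibly be merged. Neither $C$ nor $C'$ is a whole level, since a whole level has demand $Q$. We derive a contradiction for each instance.

**Unit demands in $\mathbb R^3$.** Lift the sites vertically to the upper half of the sphere of radius $20$ around the origin. Distances grow by a factor between $1$ and $2/\sqrt3$. Let $Q\ge h^{h+3}$. Put one terminal at each site. Fill each level up to $Q$ terminals with points on the sphere very close to its first site. The two length estimates above remain valid.

All gates have $\rho=20$, so the heuristic always chooses a shortest feasible pair. Both $C$ and $C'$ have a feasible pair within their own level, so $d(u,v)\le13\varepsilon_{\min\{j,l\}}$. This contradicts (ii). Here $m=Q$, and we can choose $h=\Omega(\log Q/\log\log Q)$.

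**General demands in the plane.** Let $w_1=1$, $w_{j+1}=N_jw_j+1$ and $Q=2w_{h+1}$. The first site of level $j$ gets demand $Q-N_jw_j\ge w_j$, and its other sites get demand $w_j$.

A component of level $j$ that is not the whole level has a feasible partner within distance $11\varepsilon_j$. By (i), all earlier steps have therefore joined consecutive sites, and all components are intervals of their levels. Likewise $d(u,v)\le11\varepsilon_j$, so $l<j$ by (ii).

Suppose $C'$ contains the first site of its level. Then $q(C')\ge Q-N_lw_l$, while $q(C)\ge w_j>N_lw_l$. So $(u,v)$ is not feasible.

Otherwise let $v'$ be the site preceding $C'$. It is the last site of its component and hence the gate. Joining it to its successor saves at least

$$\rho(v')-11\varepsilon_l>\rho(v)-11\varepsilon_l>\rho(u)-d(u,v)\ge\rho(C)-d(u,v),$$

where the second inequality is (ii). This contradicts the choice of $(u,v)$.

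Since $m\le n\le2h^{h+2}$, we have $h=\Omega(\log m/\log\log m)$. This completes the proof of Theorem 1. ∎

**Unit demands in the plane.** In the last instance, replace each site of parameter $\varphi$ and demand $w$ by a group of $w$ unit-demand terminals on the same spiral. Their parameters lie in $[\varphi,\varphi+\eta]$ for a sufficiently small $\eta>0$. The preceding proof needs three adjustments.

First, two points of one spiral with radii $\rho,\rho'$ and parameter difference $\psi$ have squared distance $(\psi/h)^2+4\rho\rho'\sin^2(\psi/2)$. For $\psi\le1$ this grows when the parameter interval is enlarged at either end. So steps within a level still join consecutive terminals.

Second, $C$ is a union of groups, since otherwise it would have a closer feasible partner than $v$. So still $q(C)\ge w_j$.

Third, suppose $C'$ does not contain the whole first group of its level. Take $v'$ to be the predecessor of $C'$ or, if there is none, the last terminal of $C'$. Then $\rho(v')\ge\rho(v)-\eta$, which suffices because of the slack in (ii).

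Now $\log m=O(h^2\log h)$. This gives the bound $\Omega(\sqrt{\log m/\log\log m})$ stated in the introduction.

## 6 Proof of Theorem 2

### 6.1 The Upper Bound

An infeasible pair never becomes feasible again, so the savings of successive steps do not increase. For $t\ge0$ consider the routes after all steps of saving greater than $2t$. The saving of $\{u,v\}$ is at most $2\min\{\rho(u),\rho(v)\}$, so these steps involve only terminals with $\rho>t$. Let $K(t)$ be the number of routes formed by the terminals with $\rho>t$. It equals the number of these terminals minus the number of steps so far. Hence the output has length

$$2\sum_v\rho(v)-\sum_{\text{steps}}\text{saving}=2\int_0^\infty K(t)\,dt.$$

At most $\frac2Q\,q(\{\rho>t\})$ of these routes are heavy. They contribute at most $2\,\mathrm{rad}$ to the integral.

From each light route choose a terminal $u$ adjacent to $o$, and put $b_u=\rho(u)-t>0$. Any two chosen terminals form a feasible pair, so its saving is at most $2t$. This means that $d(u,v)\ge b_u+b_v$.

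A fixed terminal $u$ has $0<b_u\le\rho(u)/m$ only for $t$ in an interval of length $\rho(u)/m$. Such terminals contribute at most $\frac1m\sum_v\rho(v)$ to the integral.

For the other chosen terminals, the balls $B(u,b_u/2)$ are disjoint, and each contains length at least $b_u$ of $\Gamma$. A point $z$ in such a ball satisfies

$$\frac{\rho(z)}{2m}\le\rho(z)-t\le\frac32b_u.$$

For $z\ne o$ define $g_t(z)=1/(\rho(z)-t)$ if $\rho(z)-t\ge\rho(z)/(2m)$, and $g_t(z)=0$ otherwise. The number of these balls is at most $\frac32\int_\Gamma g_t$, where we integrate with respect to length. Moreover $\int_0^\infty g_t(z)\,dt=\ln(2m)$. By Proposition 4, the output has length at most

$$2\Bigl(2\,\mathrm{rad}+\frac1m\sum_v\rho(v)+\frac32\ln(2m)\,\mathrm{OPT}\Bigr)\le\bigl(3+3\ln(2m)\bigr)\,\mathrm{OPT}.$$

### 6.2 The Lower Bound

Let $h\ge1$ and $M=12\cdot2^h$. Take a circle of circumference $M$ and radius $R_0=M/(2\pi)$ around the depot. We describe positions on it by arc length modulo $M$. There are two kinds of terminals, all of unit demand.

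- On each arc $[12a+1,12a+11]$, $a\in\mathbb Z$, place terminals with spacing $0.1$. The ends of these arcs form *level $0$*.
- For $j=1,\dots,h$, *level $j$* has a terminal at each position $2^j(12a\pm1)$, moved radially inwards by $0.1$.

Thus $n\le103\cdot2^h$. Let $Q\ge n$. Walking around the circle with short detours shows $\mathrm{OPT}\le2M$.

Let $F$ consist of the edges between consecutive terminals of each arc and, for $0\le j<h$, the edges

$$\{2^j(24a+1),\,2^j(24a+2)\},\qquad\{2^j(24a-1),\,2^j(24a-2)\},\qquad\{2^j(24a+11),\,2^j(24a+13)\}.$$

Here all positions refer to terminals of the levels. By induction on $j$, the arc edges and the edges with index less than $j$ form paths from $2^j(12a+1)$ to $2^j(12a+11)$. So $F$ is a Hamiltonian path on $V$ between the two terminals of level $h$.

For each $j$, the $M/(24\cdot2^j)$ edges of the third type have length at least $2^j$. Hence $F$ has length at least $hM/24$. It remains to show that the heuristic chooses exactly the edges of $F$.

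Let $\operatorname{ch}(D)$ be the length of the chord of an arc of length $D$. Moving a terminal inwards by $0.1$ reduces a saving by an amount in $[0,0.2]$. So a pair at arc distance $D$ has saving between $2R_0-\operatorname{ch}(D)-0.4$ and $2R_0-\operatorname{ch}(D)$. For $D\le2^h$ we have $\operatorname{ch}(D+1)-\operatorname{ch}(D)\ge\cos(\pi/6)>0.4$. Therefore:

$$\text{a pair at arc distance at most }D\le2^h\text{ saves more than any pair at arc distance at least }D+1.\tag{7}$$

Suppose $\{u,v\}\notin F$ is the first pair outside $F$ to be chosen. Until then all unchosen edges of $F$ are feasible. So every edge of $F$ with larger saving has already been chosen. There are three cases.

*Case 1: $u$ is an interior terminal of an arc.* The two edges of $F$ at $u$ save more than $2R_0-0.1$. The pair $\{u,v\}$ saves at most $2R_0-\operatorname{ch}(0.2)$ if $v$ is on the circle, and at most $2R_0-0.2$ otherwise. Both values are smaller than $2R_0-0.1$. So $u$ is no longer adjacent to the depot.

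*Case 2: $u$ has level $j<h$ and $v$ has level at least $j$.* In units of $2^j$, all terminals of level at least $j$ have positions congruent to $\pm1,\pm2,\pm4,\pm8$ or $\pm11$ modulo $24$. If $u\equiv\pm1$, then both edges of $F$ at $u$ span at most one unit, and $v$ is at least two units away. If $u\equiv\pm11$, they span at most two units, and $v$ is at least three units away. By (7), $u$ is no longer adjacent to the depot.

*Case 3: $u$ and $v$ both have level $h$.* Their arc distance is $2^{h+1}$. By (7), all of $F$ has been chosen, so $u$ and $v$ lie on the same route.

In each case $\{u,v\}$ is infeasible, a contradiction. The heuristic thus returns a tour containing $F$, and its ratio is at least $h/48$. For every sufficiently large $Q$ we can choose $h$ maximal with $103\cdot2^h\le Q$, so the ratio is $\Omega(\log m)$. This proves Theorem 2 and Corollary 3. ∎
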